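\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\qq}{\mathfrak q_0}
\newcommand{\pind}{\mathfrak p_{\mathrm{ind}}}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Sharp cardinal bounds for $\g$-closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Countable subgroups of compact abelian groups are known to be $\g$-closed. We relax both countability and commutativity, using pure states in place of characters. In a $\sigma$-compact locally compact group, an amenable subgroup of cardinality less than the pseudointersection number $\pp$ is $\g$-closed if and only if it is realcompact. The bound $\pp$ is optimal in ZFC, even for compact metrizable groups of nilpotency class two, and the conclusion fails for a suitable embedding of each non-amenable countable group. For compact abelian groups, the optimal bound is the least weight $\kk$ of a compact abelian group with a countable dense subgroup that is not sequentially dense. We bound $\kk$ from below by means of statistically independent families, and show that $\pp=\aleph_1$ is consistent with $\kk=\mathfrak c$ being arbitrarily large.
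\end{abstract}

\section{Introduction}

A sequence $\underline u=(u_n)$ of continuous characters of a compact abelian group $K$, with values in $\T=\mathbb R/\Z$, determines the subgroup $s_{\underline u}(K)=\{x\mid u_n(x)\to0\}$. Such subgroups are called \emph{basic $\g$-closed}, or \emph{characterized}, and their intersections are called \emph{$\g$-closed} \cite{DMT}. All topological groups below are Hausdorff. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 1.2]{Luk}, \cite{DK}, \cite{BSW}}]\label{thm:old}
All countable subgroups of compact abelian groups are $\g$-closed.
\end{theorem}

Two refinements are available when $K$ is metrizable. First, countable subgroups are then basic $\g$-closed (\cite{BDS} for $\T$, and \cite{DK,BSW} in general). Second, a subgroup of cardinality less than $\pp$ induces a Fr\'echet topology on the dual $\hat K$ (cf.\ Hru\v s\'ak and Ramos-Garc\'ia \cite{HRG}), so it is $\g$-closed by the criterion of Luk\'acs \cite[Theorem 4.1(a)]{Luk}. For the Fr\'echet property, the bound $\pp$ is optimal \cite{HRG}. Recall that $\pp$ is the least size of a family of subsets of $\N=\{0,1,\dots\}$ that has infinite finite intersections but no \emph{pseudointersection}, that is, no infinite set almost contained in each member. For $\pp$, the bounding number $\mathfrak b$ and the splitting number $\mathfrak s$, see \cite{Blass}.

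The definition of $\g$ extends to an arbitrary topological group $G$. A \emph{pure state} of $G$ is a function $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$, where $\pi$ is a continuous irreducible unitary representation and $\xi$ is a unit vector. For a sequence $\underline\varphi$ of pure states and $H\le G$, put
\[
s_{\underline\varphi}(G)=\{g\in G\mid \varphi_n(g)\to1\},\qquad
\g_G(H)=\bigcap\{s_{\underline\varphi}(G)\mid H\le s_{\underline\varphi}(G)\}.
\]
The sets $s_{\underline\varphi}(G)$ are subgroups, which we again call basic $\g$-closed. The subgroup $H$ is \emph{$\g$-closed} if $\g_G(H)=H$, and \emph{$\g$-dense} if $\g_G(H)=G$. The pure states of an abelian group are the functions $e^{2\pi iu}$ with $u\in\hat G$, so these terms keep their meaning for abelian groups. (Another non-abelian notion of characterized subgroup was considered by Gabriyelyan \cite{Gab}.)

We write $\bar H^\delta$ for the \emph{$G_\delta$-closure} of $H$: the complement of the union of all $G_\delta$-sets that miss $H$. Amenability always refers to the discrete topology. Our first two results, proved in section~\ref{sect:amenable}, extend Theorem~\ref{thm:old} and both of its refinements, and show that the extension is sharp.

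\begin{theorem}\label{thm:main}
Let $G$ be a $\sigma$-compact locally compact group, and let $H$ be an amenable subgroup with $|H|<\pp$. Then $\g_G(H)=\bar H^\delta$, and $H$ is $\g$-closed if and only if it is realcompact. In particular, $H$ is $\g$-closed if $H$ is countable or $G$ is metrizable. If both conditions hold, then $H$ is basic $\g$-closed.
\end{theorem}

\begin{theorem}\label{thm:sharp}\mbox{}
\begin{enumerate}
\item[\rm(a)] There is a compact metrizable group of nilpotency class two with a subgroup of cardinality $\pp$ that is not $\g$-closed.
\item[\rm(b)] Each non-amenable countable group is a proper $\g$-dense subgroup of a second countable locally compact group.
\item[\rm(c)] Each compact group with non-abelian identity component has a finitely generated subgroup that is not $\g$-closed.
\end{enumerate}
\end{theorem}

In view of (a) and \cite{HRG}, one might expect $\pp$ to be the optimal bound in the original, abelian, setting too. This turns out to be unprovable. Three more cardinals are needed to describe what happens.

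Let $\kk$ be the least weight of a compact abelian group with a countable dense subgroup $A$ that is not sequentially dense, that is, some point is not the limit of a sequence in $A$. The Bohr compactification of $\Z$ shows that $\aleph_1\le\kk\le\mathfrak c$. Let $\qq$ be the least size of a subspace of the Cantor set in which some subset is not a relative $F_\sigma$. One has $\qq\le\mathfrak b$, and $\qq=\aleph_1$ if $2^{\aleph_0}<2^{\aleph_1}$ (cf.\ \cite[Theorem 2]{BMZ}).

Finally, call an indexed family $(X_\alpha)_{\alpha\in I}$ of subsets of $\N$ \emph{statistically independent} if, for every finite $E\subseteq I$, the set $X_E=\bigcap_{\alpha\in E}X_\alpha$ has an asymptotic density, and
\[
d(X_E)=\prod_{\alpha\in E}d(X_\alpha)>0.
\]
(Closely related families were studied in \cite{BHKLS}.) Let $\pind$ be the least size of such a family with no pseudointersection. The family of all sets of density one shows that $\pind\le\mathfrak c$.

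\begin{theorem}\label{thm:abelian}\mbox{}
\begin{enumerate}
\item[\rm(a)] If $K$ is a compact abelian group, $H\le K$ and $|H|<\kk$, then $\g_K(H)=\bar H^\delta$, so $H$ is $\g$-closed if and only if it is realcompact. The group $\T^\N$ has a subgroup of cardinality $\kk$ that is not $\g$-closed.
\item[\rm(b)] $\pp\le\pind\le\kk\le\qq$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:con}
Assume GCH.
\begin{enumerate}
\item[\rm(a)] For each regular $\lambda>\aleph_1$, there is a ccc extension in which $\pp=\mathfrak s=\aleph_1$ and $\pind=\kk=\mathfrak c=\lambda$. In it, every subgroup of cardinality less than $\mathfrak c$ of a compact metrizable abelian group is $\g$-closed.
\item[\rm(b)] There is a ccc extension in which $\pp=\kk=\aleph_1<\qq$.
\end{enumerate}
\end{theorem}

Thus the abelian bound is provably equal to neither $\pp$ nor $\qq$. We do not know whether $\kk=\pind$, or whether $\T$ can replace $\T^\N$ in Theorem~\ref{thm:abelian}(a).

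Section~\ref{sect:states} contains the tools concerning pure states. F\o lner sets provide a substitute for the finite quasi-convex hulls of Dikranjan and Kunen \cite{DK}, while commutators in extraspecial $2$-groups turn $\g$-closedness into a combinatorial principle. Separation of closed subgroups by positive definite functions, and its relation to amenability, were studied by Kaniuth and Lau \cite{KL} and Tanko \cite{Tanko}. Here the subgroups need not be closed, and the separation has to be done by sequences. Theorem~\ref{thm:abelian} is proved in section~\ref{sect:abelian} using uniform distribution, and Theorem~\ref{thm:con} is proved in section~\ref{sect:forcing}.

\section{Pure states}\label{sect:states}

For a pure state $\varphi$ given by $\pi$ and $\xi$, put
\[
|g|_\varphi=\|\pi(g)\xi-\xi\|=(2-2\re\varphi(g))^{1/2}.
\]
Then $|gh|_\varphi\le|g|_\varphi+|h|_\varphi$ and $|g^{-1}|_\varphi=|g|_\varphi$. Since $\varphi_n(g)\to1$ if and only if $|g|_{\varphi_n}\to0$, the set $s_{\underline\varphi}(G)$ is indeed a subgroup.

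We begin with a reduction to metrizable groups. For compact abelian groups, the inclusion in the next lemma is contained in \cite{Luk}.

\begin{lemma}\label{lem:reduce}
Let $G$ be $\sigma$-compact and locally compact, and let $H\le G$. Then $\bar H^\delta\subseteq\g_G(H)$. Equality holds if $HN/N$ is $\g$-closed in $G/N$ for every compact normal subgroup $N$ with $G/N$ metrizable. Moreover, $H=\bar H^\delta$ if and only if $H$ is realcompact.
\end{lemma}

\begin{proof}
Let $x\in\bar H^\delta$ and $H\le s_{\underline\varphi}(G)$. The $G_\delta$-set $\{g\mid\varphi_n(g)=\varphi_n(x)\text{ for all }n\}$ meets $H$, so $\varphi_n(x)\to1$.

If $x\notin\bar H^\delta$, choose a $G_\delta$-set $W\ni x$ that misses $H$. By the Kakutani--Kodaira theorem \cite[8.7]{HR}, the set $x^{-1}W$ contains a compact normal subgroup $N$ with $G/N$ metrizable. Then $xN\notin HN/N$. Pure states of $G/N$ lift to pure states of $G$, so $x\notin\g_G(H)$ if $HN/N$ is $\g$-closed.

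Finally, $G$ is Lindel\"of, hence realcompact, and so $\bar H^\delta$ is the Hewitt realcompactification of $H$ by \cite[Proposition 3.5(d)]{Luk}. That proposition does not require commutativity.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $H$ be an amenable subgroup of a locally compact group $G$, let $E\subseteq H$ be finite, and let $\varepsilon>0$. There is a finite $Q\subseteq H$ such that for each $x\in G\setminus Q$, some pure state $\varphi$ satisfies $\re\varphi>1-\varepsilon$ on $E$ and $\re\varphi(x)<1/2$.
\end{lemma}

\begin{proof}
Choose a finite $F\subseteq H$ with $\sum_{h\in E}|hF\setminus F|<\varepsilon|F|/4$, and put $Q=FF^{-1}$. Let $x\notin Q$, so that $xF\cap F=\emptyset$. Take a compact neighborhood $U$ of the identity whose translates $gU$, for $g\in F\cup EF\cup xF$, are pairwise disjoint. With $m$ a left Haar measure,
\[
\psi(g)=m(gFU\cap FU)/m(FU)
\]
is a normalized continuous positive definite function, and $\psi(g)=|gF\cap F|/|F|$ for $g\in E\cup\{x\}$. Hence the affine functional
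\[
\Lambda(\varphi)=\re\varphi(x)+\frac2\varepsilon\sum_{h\in E}(1-\re\varphi(h))
\]
satisfies $\Lambda(\psi)<1/2$. Every normalized continuous positive definite function is a limit, uniformly on compact sets, of convex combinations of pure states \cite[Theorem C.5.5]{BHV}. So $\Lambda(\varphi)<1/2$ for some pure state $\varphi$. Since $|\varphi|\le1$, both required inequalities follow.
\end{proof}

The last lemma of this section works in the opposite direction. Let $\Gamma_m$ be the extraspecial group of order $2^{2m+1}$ generated by involutions $a_1,\dots,a_m,b_1,\dots,b_m$ and a central involution $z_m$, where $[a_i,b_i]=z_m$ and all other pairs of generators commute. Then
\[
\Gamma=\prod_{m\ge1}\Gamma_m
\]
is a compact metrizable group of nilpotency class two. For an infinite cardinal $\kappa$, let $(*_\kappa)$ be the statement that all subgroups of $\Gamma$ of cardinality at most $\kappa$ are $\g$-closed.

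\begin{lemma}\label{lem:code}
Assume $(*_\kappa)$. Let $Y$ be a compact space, and let $\beta_n\colon Y\times Y\to\Z/2$ $(n\in\N)$ be continuous symmetric functions that vanish on the diagonal. Suppose that $X\subseteq Y$, $|X|\le\kappa$, and for all $y,y'\in X$ one has $\beta_n(y,y')=0$ for large $n$. Then there are finite sets $A_j\subseteq\N$ of odd size and closed sets $C_j\subseteq Y$ such that:
\begin{enumerate}
\item[\rm(a)] $\min A_j\to\infty$;
\item[\rm(b)] each $y\in X$ belongs to all but finitely many $C_j$;
\item[\rm(c)] $\sum_{n\in A_j}\beta_n(y,y')=0$ for all $y,y'\in C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, $Y$ has a partition into non-empty clopen sets $Y_{n,1},\dots,Y_{n,r_n}$ such that $\beta_n$ has a constant value $\beta_n(i,l)$ on each $Y_{n,i}\times Y_{n,l}$. Choose $m_0<m_1<\cdots$ with $m_n\ge r_n$. In $\Gamma_{m_n}$, put $c_n=z_{m_n}$ and
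\[
g_{n,i}=a_i\prod_{l<i}b_l^{\beta_n(i,l)}\qquad(1\le i\le r_n).
\]
These are involutions, they are linearly independent modulo $\langle c_n\rangle$, and $[g_{n,i},g_{n,l}]=c_n^{\beta_n(i,l)}$. Define a continuous map $g\colon Y\to\Gamma$ by letting the $m_n$-th coordinate of $g(y)$ be $g_{n,i}$ for $y\in Y_{n,i}$, the remaining coordinates being trivial. Regarding the factors as subgroups of $\Gamma$, we have
\begin{equation}\label{eq:comm}
[g(y),g(y')]=\prod_n c_n^{\beta_n(y,y')}.
\end{equation}

Let $H$ be generated by $g(X)$ and all the $c_n$, and let $x=\prod_nc_n$. An element of $H$ involves only finitely many generators. For large $n$, its $m_n$-th coordinate is therefore a product of pairwise commuting elements $g_{n,i}$, and such a product is either trivial or outside $\langle c_n\rangle$. Thus $x\notin H$.

By $(*_\kappa)$, there are pure states $\varphi_j$ that tend to $1$ on $H$ but not at $x$. By Schur's lemma, $\varphi_j$ restricts to a continuous character of the central subgroup $\prod_n\langle c_n\rangle$. So there is a finite set $A_j$ with
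\[
\varphi_j\Bigl(\prod_nc_n^{\epsilon_n}\Bigr)=(-1)^{\sum_{n\in A_j}\epsilon_n}.
\]
Passing to a subsequence, we may assume that $\varphi_j(x)=-1$, that is, $|A_j|$ is odd. Since each $c_n$ lies in $H$, (a) holds. The sets $C_j=\{y\in Y\mid |g(y)|_{\varphi_j}\le1/3\}$ satisfy (b). For $y,y'\in C_j$ we have $|[g(y),g(y')]|_{\varphi_j}\le4/3<2$. Hence $\varphi_j$ is not $-1$ at this commutator, and (c) follows from \eqref{eq:comm}.
\end{proof}

\section{Application I: Amenable subgroups}\label{sect:amenable}

We first show that $(*_\kappa)$ implies $\kappa<\pp$. Lemma~\ref{lem:code} is used twice: once to separate points from compact sets, and once to produce a predictor in the sense of \cite[\S10]{Blass}. Subsets of $\N$ are identified with points of $2^\N$.

\begin{lemma}\label{lem:separate}
Assume $(*_\kappa)$. Let $X\subseteq2^\N$, and let $\mathcal R$ be a family of $\sigma$-compact subsets of $2^\N\setminus X$, where $|X|,|\mathcal R|\le\kappa$. Then $X$ is contained in a $\sigma$-compact set that misses $\bigcup\mathcal R$. In particular, $\kappa<\mathfrak b$.
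\end{lemma}

\begin{proof}
We may assume that the members of $\mathcal R$ are compact and non-empty. Let $Y$ be the topological sum of $2^\N$ and its hyperspace of non-empty compact sets. For a point $y$ and a compact set $R$, put $\beta_n(y,R)=\beta_n(R,y)=1$ if some member of $R$ agrees with $y$ below $n$. Let all other values of $\beta_n$ be $0$. Lemma~\ref{lem:code} applies to $X\cup\mathcal R\subseteq Y$, and the $\sigma$-compact set
\[
F=2^\N\cap\bigcup_k\bigcap_{j\ge k}C_j
\]
contains $X$. If $y\in F$ and $R\in\mathcal R$, then $y$ and $R$ lie in a common $C_j$. As $|A_j|$ is odd, $\beta_n(y,R)=0$ for some $n\in A_j$, and so $y\notin R$.

The space $\N^\N$ is homeomorphic to the complement of a countable subset of $2^\N$. Hence each of its subsets of size at most $\kappa$ lies in a $\sigma$-compact subset, and so is bounded under eventual domination.
\end{proof}

\begin{proposition}\label{prop:p}
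If $(*_\kappa)$ holds, then $\kappa<\pp$.
\end{proposition}

\begin{proof}
Let $X\subseteq2^\N$ have size at most $\kappa$ and infinite finite intersections. We construct a pseudointersection.

Fix $k\ge1$. We choose $\sigma$-compact sets $F_1,\dots,F_k\supseteq X$ in turn, so that $y_1\cap\dots\cap y_k$ is infinite whenever $y_l\in F_l$ for $l\le i$ and $y_l\in X$ for $l>i$. Suppose that $F_1,\dots,F_{i-1}$ have been chosen. For fixed $y_{i+1},\dots,y_k\in X$, the set
\[
\{(y_1,\dots,y_i)\in F_1\times\dots\times F_{i-1}\times2^\N\mid y_1\cap\dots\cap y_k\text{ is finite}\}
\]
is $\sigma$-compact, and its projection to the last coordinate misses $X$. Lemma~\ref{lem:separate}, applied to these projections, provides $F_i$.

Write $F_1\cap\dots\cap F_k$ as an increasing union of compact sets $F_{k,l}$, $l\in\N$. Having done this for every $k$, choose $f$ that eventually dominates all the functions $k\mapsto\min\{l\mid y\in F_{k,l}\}$, $y\in X$. This is possible because $\kappa<\mathfrak b$. Put $M_k=F_{k,f(k)}$. Each $y\in X$ lies in almost all $M_k$, and any $k$ members of $M_k$ have infinite intersection. By compactness, we can recursively choose $0=t_0<t_1<\cdots$ so that, with $k_n=2^{t_n}$, any $k_n$ members of $M_{k_n}$ have a common element in $[t_n,t_{n+1})$.

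Now take $Y=2^\N$, and let $\beta_n(y,y')=1$ exactly when $y\ne y'$ and their first difference lies in $[t_n,t_{n+1})$. For a given pair, this happens for at most one $n$. Apply Lemma~\ref{lem:code} to $X$, fix $j$, and put $n=\min A_j$. By (c), members of $C_j$ that agree below $t_n$ also agree below $t_{n+1}$. Thus the members of $C_j$ have at most $k_n$ different traces on $[t_n,t_{n+1})$, and so some $p_j\in[t_n,t_{n+1})$ belongs to all members of $C_j\cap M_{k_n}$. By (a) and (b), $p_j\to\infty$, and each $y\in X$ contains almost all $p_j$.
\end{proof}

We can now prove the first two theorems. The passage to a single sequence below follows the argument of \cite{DK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses on $H$ pass to homomorphic images. By Lemma~\ref{lem:reduce}, for the equality $\g_G(H)=\bar H^\delta$ and the statement on realcompactness it suffices to show that $H$ is $\g$-closed when $G$ is metrizable.

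In that case $G$ is second countable, so the pure states form a separable metrizable space in the compact-open topology. Let $D$ be a countable dense subset, and fix $x\notin H$. For finite $E\subseteq H$ and $k\ge1$, the set
\[
D_{E,k}=\{\varphi\in D\mid\re\varphi>1-1/k\text{ on }E,\ \re\varphi(x)<1/2\}
\]
is non-empty by Lemma~\ref{lem:hull}. The sets $D_{E,k}\times\N$ form a downward directed family of fewer than $\pp$ infinite subsets of $D\times\N$. Enumerate a pseudointersection and take first coordinates. This gives a sequence $\underline\varphi$ with $H\le s_{\underline\varphi}(G)$ and $x\notin s_{\underline\varphi}(G)$, as required. For countable $H$ and general $G$, note that $G\setminus H$ is a $G_\delta$-set, so $\bar H^\delta=H$.

Finally, let $H$ be countable, and let $\varrho$ be a compatible metric on $G$. Write $H$ as an increasing union of finite sets $E_n$, and $G$ as an increasing union of compact sets $G_n$. Let $Q_n\subseteq H$ be given by Lemma~\ref{lem:hull} for $E_n$ and $2^{-n}$; we may assume that the $Q_n$ increase. Choose $\delta_n\searrow0$ so that distinct points of $Q_{n+1}$ are more than $2\delta_n$ apart. By compactness, there is a finite non-empty set $\Phi_n$ of pure states with the following properties: $\re\varphi>1-2^{-n}$ on $E_n$ for all $\varphi\in\Phi_n$, and each $x\in G_n$ with $\varrho(x,Q_n)\ge\delta_n$ satisfies $\re\varphi(x)<1/2$ for some $\varphi\in\Phi_n$.

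Let $\underline\varphi$ list $\Phi_0,\Phi_1,\dots$ consecutively. Then $H\le s_{\underline\varphi}(G)$. If $x\in s_{\underline\varphi}(G)$, then for all large $n$ there is $q_n\in Q_n$ with $\varrho(x,q_n)<\delta_n$. Since $\varrho(q_n,q_{n+1})<2\delta_n$, we get $q_n=q_{n+1}$. Hence $x=q_n\in H$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) By Proposition~\ref{prop:p}, some subgroup of $\Gamma$ of cardinality at most $\pp$ is not $\g$-closed. It is nilpotent, hence amenable, so its cardinality is exactly $\pp$ by Theorem~\ref{thm:main}.

(b) Let $H$ be countable and non-amenable, $L=(\Z/2)^H$, and $G=L\rtimes H$, where $H$ acts by shifts. Identify $\hat L$ with the set of finite subsets of $H$. Given a pure state $\varphi$ arising from $\pi$ and $\xi$, let $P_a$ be the projection onto the $a$-isotypic subspace of $\pi|_L$, and put $f(a)=\|P_a\xi\|$ for $a\ne\emptyset$. Since $\pi(h)P_a=P_{ha}\pi(h)$, in $\ell^2(\hat L\setminus\{\emptyset\})$ we have
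\[
\|hf-f\|\le|h|_\varphi\quad(h\in H),\qquad |l|_\varphi\le2\|f\|\quad(l\in L).
\]
The action of $H$ on non-empty finite sets has finite stabilizers, so $\ell^2(\hat L\setminus\{\emptyset\})$ embeds in a multiple of the regular representation of $H$. By non-amenability, there are a finite $E\subseteq H$ and a constant $C$, independent of $f$, with $\|f\|\le C\max_{h\in E}\|hf-f\|$. Thus $|l|_\varphi\le2C\max_{h\in E}|h|_\varphi$ for all $l\in L$ and all $\varphi$. It follows that $L\le\g_G(H)$, and so $\g_G(H)=G$.

(c) By the structure theory of compact connected groups \cite[Chapter 9]{HM}, such a group $K$ admits a non-trivial continuous homomorphism $\iota\colon SU(2)\to K$. There is a finite set $E\subseteq SU(2)$ with a spectral gap (see \cite{BG}). This means that for some $C$, in every continuous unitary representation $\pi$ of $SU(2)$, each vector $\xi$ is within $C\max_{h\in E}\|\pi(h)\xi-\xi\|$ of an invariant vector. Hence $|\iota(g)|_\varphi\le2C\max_{h\in E}|\iota(h)|_\varphi$ for all $g\in SU(2)$ and all pure states $\varphi$ of $K$. So $\g_K(\langle\iota(E)\rangle)$ contains the uncountable group $\iota(SU(2))$.
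\end{proof}

\section{Application II: Abelian groups}\label{sect:abelian}

In this section groups are written additively, characters take values in $\T$, and $\|t\|$ is the distance from $t$ to $0$ in $\T$. For an abelian group $L$, the compact group $\Hom(L,\T)$ consists of all homomorphisms, with the topology of pointwise convergence.

\begin{lemma}\label{lem:q}
Each infinite compact metrizable abelian group $K$ has a subgroup of cardinality at most $\qq$ that is not $\g$-closed.
\end{lemma}

\begin{proof}
The group $K$ contains an independent Cantor set $C$ whose elements all have the same order, finite or infinite \cite[2.5.5, 5.1.4, 5.2.2]{Rudin}. So there is $q\ge2$ such that every map $C\to\Z/q$ extends to a homomorphism on $\langle C\rangle$. Choose $Y\subseteq X\subseteq C$ with $|X|=\qq$ and $Y$ not an $F_\sigma$ in $X$. Let $H$ be the kernel of the homomorphism $\langle X\rangle\to\Z/q$ that is $0$ on $Y$ and $1$ on $X\setminus Y$, and fix $x\in X\setminus Y$.

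If $H$ were $\g$-closed, there would be $\varepsilon>0$ and $u_n\in\hat K$ with $u_n\to0$ on $H$ and $\|u_n(x)\|\ge2\varepsilon$ for all $n$. For $x'\in X\setminus Y$ we have $x'-x\in H$, so $\liminf\|u_n(x')\|\ge2\varepsilon$. Hence
\[
Y=X\cap\bigcup_k\bigcap_{n\ge k}\{y\mid\|u_n(y)\|\le\varepsilon\},
\]
contrary to the choice of $Y$.
\end{proof}

For countable $L$, condition (iii) below is a sequential form of Kronecker's theorem (cf.\ \cite{BSW}).

\begin{proposition}\label{prop:kronecker}
For an infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] all subgroups of $\T^\N$ of cardinality at most $\kappa$ are $\g$-closed;
\item[\rm(ii)] the same holds in every compact metrizable abelian group;
\item[\rm(iii)] if $K$ is compact metrizable abelian, $L\le K$ and $|L|\le\kappa$, then each $\theta\in\Hom(L,\T)$ is the pointwise limit on $L$ of a sequence in $\hat K$;
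\item[\rm(iv)] $\kappa<\kk$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) $\Rightarrow$ (ii), embed the group in $\T^\N$ and restrict characters. The converse is trivial. For (iii) $\Rightarrow$ (ii), given $x\notin H$, take $L=\langle H,x\rangle$ and a homomorphism $\theta$ that vanishes on $H$ but not at $x$.

(iii) $\Leftrightarrow$ (iv): Given $L\le K$ as in (iii), the group $\Omega=\Hom(L,\T)$ has weight at most $\kappa$. The restrictions of members of $\hat K$ form a countable subgroup of $\Omega$, which is dense because it separates the points of $L$. Conversely, let $A$ be a countable dense subgroup of a compact abelian group $\Omega$ of weight at most $\kappa$. Restriction embeds $L=\hat\Omega$ in $K=\Hom(A,\T)$, and by duality the preceding construction recovers $A\le\Omega$.

(ii) $\Rightarrow$ (iii): By Lemma~\ref{lem:q}, $\kappa<\qq\le\mathfrak b$. Let $S\le\Hom(L,\T)$ be the group of pointwise limits of sequences in $\hat K$. First, $S$ is sequentially closed. Indeed, let $\theta_k\to\theta$, and let $u_{k,n}\to\theta_k$ as $n\to\infty$. For $h\in L$, choose $f_h(k)$ so that $\|u_{k,n}(h)-\theta_k(h)\|<2^{-k}$ for $n\ge f_h(k)$. If $f$ eventually dominates every $f_h$, then $u_{k,f(k)}\to\theta$.

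Next, let $H\le L$ have countable index. Its annihilator $H^\perp\le\Hom(L,\T)$ is compact and metrizable, so $S\cap H^\perp$ is closed. For $x\in L\setminus H$, (ii) gives $u_n\in\hat K$ tending to $0$ on $H$ with $\inf_n\|u_n(x)\|>0$. Some subsequence converges on a set of coset representatives, and hence on $L$. Thus $S\cap H^\perp$ separates the points of $L/H$, and so equals $H^\perp$. Consequently, $S$ contains every homomorphism with countable range.

Finally, take a basis of $\mathbb R$ over $\mathbb Q$ that contains $1$. Let $e_k\colon\mathbb R\to\mathbb Q$ be a linear map that fixes $1$ and moves each basis element by less than $2^{-k}$. The induced maps $\bar e_k\colon\T\to\mathbb Q/\Z$ converge pointwise to the identity. So every $\theta=\lim_k\bar e_k\circ\theta$ lies in $S$.
\end{proof}

What distinguishes abelian groups is that a Haar-random homomorphism meets the approximation requirements with positive probability, and that these requirements can be made independent.

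\begin{proposition}\label{prop:ud}
Condition {\rm(iii)} of Proposition~\ref{prop:kronecker} holds for every infinite $\kappa<\pind$.
\end{proposition}

\begin{proof}
Let $(F_k)_{k\ge1}$ be a F\o lner sequence in the countable group $\hat K$. For $0\ne x\in K$, the average of $e^{2\pi iv(x)}$ over $v\in F_k$ tends to $0$. Form a sequence $(v_n)$ by listing $F_1,F_2,\dots$ in order, with $F_k$ repeated $k|F_{k+1}|$ times. An initial segment consists of complete copies of these sets and an asymptotically negligible remainder. Therefore
\[
\frac1N\sum_{n<N}e^{2\pi iv_n(x)}\longrightarrow0\qquad(x\ne0).
\]
By Weyl's criterion, $(v_n|_L)$ is uniformly distributed in $\Omega=\Hom(L,\T)$. In particular, if a Borel set $W\subseteq\Omega$ has a boundary of Haar measure zero, then $\{n\mid v_n|_L\in W\}$ has density equal to the measure of $W$.

Write $L=\{h_\alpha\mid\alpha<\kappa\}$, allowing repetitions, and put $L_\alpha=\langle h_\beta\mid\beta<\alpha\rangle$. Let $r_\alpha\in\{1,2,\dots,\infty\}$ be the order of $h_\alpha$ modulo $L_\alpha$. For $\chi\in\Omega$, put $t_\alpha(\chi)=\chi(h_\alpha)-\theta(h_\alpha)$. Attach to $\alpha$ the following events, where intervals are read modulo $1$:
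\begin{align*}
&\bigl\{t_\alpha\in[-\tfrac1{2r_\alpha},\tfrac1{2r_\alpha})\bigr\}&&\text{if }r_\alpha<\infty,\\
&\bigl\{2^it_\alpha\in[0,\tfrac12)\bigr\}\quad(i\in\N)&&\text{if }r_\alpha=\infty.
\end{align*}
Their boundaries are null, because the continuous function $t_\alpha$ either has finite range or is uniformly distributed on $\T$.

Evaluation at $h_\alpha$ maps $L_\alpha^\perp$ onto the subgroup of $\T$ of order $r_\alpha$ if $r_\alpha<\infty$, and onto $\T$ otherwise. Conditionally on $\chi|_{L_\alpha}$, the variable $t_\alpha$ is therefore uniform on a coset of this group. In the first case, the event attached to $\alpha$ has conditional probability $1/r_\alpha$. In the second case, the events prescribe the binary digits of $t_\alpha$, and are conditionally independent with probability $1/2$ each. Events attached to smaller ordinals depend only on $\chi|_{L_\alpha}$. So the whole family of events is independent.

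The corresponding subsets of $\N$ form a statistically independent family of size $\kappa$, which has a pseudointersection $P$. We show by induction on $\alpha$ that $t_\alpha(v_n|_L)\to0$ along $P$. If $r_\alpha=\infty$, then each binary digit of $t_\alpha(v_n|_L)$ is eventually $0$. If $r=r_\alpha<\infty$, then $rh_\alpha\in L_\alpha$, so $rt_\alpha(v_n|_L)\to0$ by the induction hypothesis. The conclusion follows, because $\|rt\|=r\|t\|$ whenever $\|t\|\le1/(2r)$. Hence $v_n|_L\to\theta$ along $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Part (a) follows from Proposition~\ref{prop:kronecker} and Lemma~\ref{lem:reduce}. In (b), the first inequality is immediate from the definitions. The other two follow by combining Proposition~\ref{prop:kronecker} with Proposition~\ref{prop:ud} and Lemma~\ref{lem:q}, respectively.
\end{proof}

\section{The abelian bound can exceed $\pp$}\label{sect:forcing}

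We add pseudointersections to statistically independent families while preserving a property of Cohen reals. The scheme combines the rank arguments of \cite{BD,BH} with the preservation method of \cite{JS}. Statistical independence is used in Lemmas~\ref{lem:bessel} and~\ref{lem:limit}.

In this section, a \emph{measure} is a non-negative countably additive measure on $\N$ of mass at most $1$. Convergence of measures means convergence on singletons, so every sequence of measures has a convergent subsequence. Let $\mathcal M$ be the set of sequences $\nu=(\nu_i)$ in which $\nu_i$ is a rational-valued measure with finite support contained in $[i,\infty)$. A set $B\subseteq\N$ \emph{escapes} $\nu$ if $\liminf_i\nu_i(B)=0$. The sets that escape a given $\nu$ form a dense $G_\delta$ in $2^\N$.

We say that a statement holds \emph{for typical $B$} if there is a countable $\mathcal H\subseteq\mathcal M$ such that it holds for every $B$ that escapes all members of $\mathcal H$. This notion is closed under countable conjunctions. If measures $\sigma_j$ converge to $\sigma$, then for typical $B$,
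\begin{equation}\label{eq:typical}
\liminf_j\,(\sigma_j-\sigma)^+(B)=0,\quad\text{and hence}\quad\liminf_j\sigma_j(B)\le\sigma(B).
\end{equation}
Indeed, $(\sigma_j-\sigma)^+\to0$, so there are $j_0<j_1<\cdots$ and $\nu\in\mathcal M$ with $\|(\sigma_{j_i}-\sigma)^+-\nu_i\|_1<2^{-i}$.

For the next three lemmas, fix a statistically independent family $(X_\alpha)_{\alpha\in I}$. Let $\mathcal F$ be the filter generated by it and by the sets of density one. Call $Y\subseteq\N$ \emph{positive} if it meets every member of $\mathcal F$. Equivalently, $Y\cap X_E$ has positive upper density for each finite $E\subseteq I$. Put $\mu_n(f)=\frac1n\sum_{a<n}f(a)$.

\begin{lemma}\label{lem:bessel}
Let $\Phi$ be a countable set of functions $\N\to[0,1]$, and let $D$ be an infinite set of positive integers. There are an infinite $D'\subseteq D$ and a countable $J\subseteq I$ such that
\[
\mu_n(f1_{X_E})-d(X_E)\mu_n(f)\longrightarrow0\quad\text{along }D'
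\]
for all $f\in\Phi$ and all finite $E\subseteq I\setminus J$.
\end{lemma}

\begin{proof}
For finite $S\subseteq I$, put $w_S=\prod_{\alpha\in S}(1_{X_\alpha}-d(X_\alpha))$. Then $|w_S|\le1$, and independence gives $\mu_n(w_Sw_{S'})\to0$ for $S\ne S'$.

Fix $f\in\Phi$ and an integer $r\ge1$, and let $D_S=\{n\in D\mid|\mu_n(fw_S)|\ge1/r\}$. Suppose that $S_1,\dots,S_k$ are distinct and $\bigcap_lD_{S_l}$ is infinite. Along this intersection, with suitable signs depending on $n$, the Cauchy--Schwarz inequality gives
\[
k/r\le\mu_n\Bigl(f\sum_l\pm w_{S_l}\Bigr)\le(k+o(1))^{1/2}.
\]
So $k\le r^2$. Take a maximal such collection, possibly empty, and replace $D$ by $D\cap\bigcap_lD_{S_l}$. Apart from the finitely many exceptional sets $S_l$, every $S$ now satisfies $|\mu_n(fw_S)|<1/r$ for almost all $n\in D$.

Repeat this for all pairs $(f,r)$ in turn. Let $D'$ be an infinite subset of the original $D$ that is almost contained in all the resulting sets, and let $J$ be the union of all exceptional sets. Then $\mu_n(fw_S)\to0$ along $D'$ for every non-empty finite $S\subseteq I\setminus J$. It remains to expand $1_{X_E}=\sum_{S\subseteq E}d(X_{E\setminus S})w_S$.
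\end{proof}

\begin{lemma}\label{lem:limit}
Let $Y$ be positive, and let $\rho_a$ $(a\in Y)$ be measures supported in $[i,\infty)$. There is a measure $\rho$ supported in $[i,\infty)$ such that, for typical $B$, the set $\{a\in Y\mid\rho_a(B)\le\rho(B)+\varepsilon\}$ is positive for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
First fix a finite $E\subseteq I$, and put $Z=Y\cap X_E$. For large $n$, let $\sigma_n$ be the average of $\rho_a$ over $a\in Z\cap[0,n)$. Choose an infinite $D$ along which $\mu_n(1_Z)$ tends to some $c>0$ and $\sigma_n$ tends to a measure $\sigma^E$. Apply Lemma~\ref{lem:bessel} to $1_Z$ and the functions $a\mapsto1_Z(a)\rho_a(\{m\})$, $m\in\N$. This gives $D'\subseteq D$ and a countable set $J_E$.

\smallskip
\emph{Claim.} For typical $B$, the set
\[
W=\{a\in Z\cap X_{E'}\mid\rho_a(B)\le\sigma^E(B)+\varepsilon\}
\]
has positive upper density for all finite $E'\subseteq I\setminus J_E$ and all $\varepsilon>0$.

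\smallskip
By \eqref{eq:typical}, for typical $B$ there is an infinite $D''\subseteq D'$ along which $(\sigma_n-\sigma^E)^+(B)\to0$. This does not involve $E'$ or $\varepsilon$. Put $q=d(X_{E'})>0$, and let $\tau_n$ be the average of $\rho_a$ over $a\in Z\cap X_{E'}\cap[0,n)$. By the choice of $D'$, along this set we have
\[
\mu_n(1_{Z\cap X_{E'}})\to cq,\qquad\tau_n\to\sigma^E,\qquad\tau_n\le\frac2q\,\sigma_n\ \text{ eventually}.
\]
For each $l$ and all large $n\in D'$, it follows that
\[
\tau_n(B)\le\tau_n(B\cap[0,l))+\frac2q\Bigl(\sigma^E([l,\infty))+(\sigma_n-\sigma^E)^+(B)\Bigr).
\]
Letting $n\to\infty$ along $D''$, and then $l\to\infty$, gives $\limsup_{n\in D''}\tau_n(B)\le\sigma^E(B)$. If $W$ had density zero, then, since $cq>0$, we would have $\liminf_{n\in D'}\tau_n(B)\ge\sigma^E(B)+\varepsilon$. This proves the claim.

Now choose a countable $J\subseteq I$ such that $J_E\subseteq J$ for every finite $E\subseteq J$. Write $J$ as the union of finite sets $E_0\subseteq E_1\subseteq\cdots$. Passing to a subsequence, we may assume that $\sigma^{E_j}$ converges to a measure $\rho$, which is supported in $[i,\infty)$. For typical $B$, the claim holds for every $E_j$, and $\liminf_j\sigma^{E_j}(B)\le\rho(B)$.

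Fix such a $B$, a finite $E\subseteq I$ and $\varepsilon>0$. Choose $j$ with $E\cap J\subseteq E_j$ and $\sigma^{E_j}(B)\le\rho(B)+\varepsilon/2$. The claim for $E_j$, $E'=E\setminus J$ and $\varepsilon/2$ shows that $\{a\in Y\cap X_E\mid\rho_a(B)\le\rho(B)+\varepsilon\}$ has positive upper density.
\end{proof}

Call a poset \emph{good} if, for every name $\dot\nu$ for an element of $\mathcal M$, typical sets $B$ of the ground model are forced to escape $\dot\nu$.

The Laver poset $\mathbb L(\mathcal F)$ consists of the trees $T\subseteq\N^{<\N}$ with a stem $s$ such that $\{a\mid t^\frown a\in T\}\in\mathcal F$ for all $t\in T$ extending $s$. It is ordered by inclusion. Conditions with the same stem are compatible, so the poset is ccc. The range of the generic branch is a pseudointersection of $\mathcal F$.

\begin{lemma}\label{lem:laver}
The poset $\mathbb L(\mathcal F)$ is good.
\end{lemma}

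\begin{proof}
Fix a name $\dot\nu$ and $i\in\N$. Call $s\in\N^{<\N}$ \emph{settled} if there is a measure $\rho_s$ supported in $[i,\infty)$ such that, for typical $B$ and all $\varepsilon>0$, no condition with stem $s$ forces $\dot\nu_i(B)>\rho_s(B)+\varepsilon$. If some condition with stem $s$ decides $\dot\nu_i$, then the decided value shows that $s$ is settled.

If $Y=\{a\mid s^\frown a\text{ is settled}\}$ is positive, then $s$ is settled as well. To see this, obtain $\rho_s$ by applying Lemma~\ref{lem:limit} to the measures $\rho_{s^\frown a}$. For typical $B$, given $\varepsilon>0$ and $T$ with stem $s$, there is $a\in Y$ with $s^\frown a\in T$ and $\rho_{s^\frown a}(B)\le\rho_s(B)+\varepsilon/2$. The restriction of $T$ to $s^\frown a$ does not force $\dot\nu_i(B)>\rho_{s^\frown a}(B)+\varepsilon/2$. So $T$ does not force $\dot\nu_i(B)>\rho_s(B)+\varepsilon$.

Thus, if $s$ is not settled, then $\{a\mid s^\frown a\text{ is not settled}\}\in\mathcal F$. We could then build a condition with stem $s$ in which no node extending $s$ is settled. But $\dot\nu_i$ ranges over a countable set of the ground model, so some stronger condition decides it, and the stem of that condition is settled. Hence every $s$ is settled.

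Write $\rho^i_s$ for the measure obtained from $i$ and $s$. Since $\rho^i_s\to0$ as $i\to\infty$, \eqref{eq:typical} shows that typical $B$ satisfy $\liminf_i\rho_s^i(B)=0$ for all $s$. For typical $B$ and each $k\ge1$, it follows that no condition forces $\dot\nu_i(B)\ge1/k$ for all $i\ge k$. So $B$ is forced to escape $\dot\nu$.
\end{proof}

The next lemma is an instance of the method of \cite{JS}, and we include its short proof.

\begin{lemma}\label{lem:iterate}
A finite support iteration of good ccc posets is good.
\end{lemma}

\begin{proof}
We use induction on the length $\delta$ of the iteration $\mathbb P_\delta$. Let $\dot\nu$ be a name. If $\delta=\gamma+1$, goodness of the last iterand yields countably many $\mathbb P_\gamma$-names for members of $\mathcal M$ such that any set escaping these is forced to escape $\dot\nu$. Apply the induction hypothesis to each of them. If $\delta$ has uncountable cofinality, then by the ccc, $\dot\nu$ is equivalent to a name for a shorter iteration.

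Otherwise, let $\delta=\sup_n\delta_n$ with $\delta_n<\delta$. In the extension by $\mathbb P_{\delta_n}$, choose a decreasing sequence in the quotient poset whose $i$-th term decides $\dot\nu_i$. The decided values form an element of $\mathcal M$; let $\dot\nu^n$ be a name for it. By induction, typical $B$ are forced to escape every $\dot\nu^n$. Suppose that $p\in\mathbb P_\delta$ forces $\dot\nu_i(B)\ge1/k$ for all $i\ge k$. Then $p$ belongs to some $\mathbb P_{\delta_n}$, where it forces the same inequalities for $\dot\nu^n$. This is impossible for typical $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
(a) Add Cohen subsets $B_\xi\subseteq\N$, $\xi<\omega_1$, and call the resulting model $V_1$. A countable subset of $\mathcal M$ in $V_1$ depends on only countably many of them. Hence, for some $\xi$, both $B_\xi$ and its complement escape all of its members.

Over $V_1$, perform a finite support iteration of length $\lambda$ of posets $\mathbb L(\mathcal F)$ associated with statistically independent families. Statistical independence is absolute, $\lambda^{<\lambda}=\lambda$, and by the ccc each family of size less than $\lambda$ in the final model appears at an intermediate stage. So the usual bookkeeping ensures that every such family receives a pseudointersection. Counting names gives $\mathfrak c\le\lambda$. By Theorem~\ref{thm:abelian}(b), $\pind=\kk=\mathfrak c=\lambda$ in the final model.

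By Lemmas~\ref{lem:laver} and~\ref{lem:iterate}, the iteration is good. Thus each $\nu\in\mathcal M$ in the final model is escaped by both $B_\xi$ and its complement, for some $\xi$. Given an infinite set $P=\{p_0<p_1<\cdots\}$, let $\nu_i$ be the point mass at $p_i$. The corresponding $B_\xi$ splits $P$. Hence $\pp\le\mathfrak s=\aleph_1$. The assertion about subgroups follows from Theorem~\ref{thm:abelian}(a).

(b) We use a model of Dow \cite{Dow}; compare \cite{HS} for a related result on countable dense subsets of Cantor cubes. As explained in \cite[proof of Theorem 4(3)]{BMZ}, this is a ccc extension of the ground model $V$ in which $\qq=\mathfrak c=\aleph_2$ and the following holds. For each infinite $T\subseteq\N$, there is a sequence $(T_m)\in V$ of infinite sets such that any set in $V$ having infinite intersection with every $T_m$ has infinite intersection with $T$.

In this extension, let $K=(\Z/2)^\N$ and $H=K\cap V$. Then $H$ is a proper dense subgroup of cardinality $\aleph_1$. Let $u_n\in\hat K$ tend to $0$ on $H$. Suppose that $T=\{u_n\mid n\in\N\}$ is infinite, and take corresponding sets $T_m$ in the countable group $\hat K$. The points annihilated by almost all members of $T_m$ form a countable union of closed subgroups of infinite index, which is meager. By the Baire category theorem in $V$, there is $h\in H$ such that $\{u\mid u(h)\ne0\}$ has infinite intersection with every $T_m$, and hence with $T$. This contradicts $u_n(h)\to0$.

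So $T$ is finite, and since $H$ is dense, $u_n=0$ for large $n$. Thus $H$ is $\g$-dense in $K$, and $\pp=\kk=\aleph_1$ by Theorem~\ref{thm:abelian}.
\end{proof}

\end{document}
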